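\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dbr}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Many Large Charges on the Wilson Loop in $\mathcal N=4$ SYM:\\ Saddle Points and Polygonal Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the correlator of any number $n\geq3$ of topological insertions on the half-BPS Wilson loop in planar $\mathcal N=4$ supersymmetric Yang-Mills theory, when all $n$ charges are of order $\sqrt\lambda\gg1$. Earlier results in this limit allow only two heavy insertions. Localization gives a closed formula in terms of elliptic integrals, including the one-loop prefactor. For $n=3$ it is the heavy-heavy-heavy OPE coefficient. We then construct the dual classical strings. They are obtained from auxiliary surfaces of constant curvature in $H^3$ or AdS$_3$ that end on a convex polygon. Each vertex is an insertion, its exterior angle is the quasi-momentum of that insertion, and the closure of the polygon is the saddle point equation of localization. The area form of these strings is exact, and their action reproduces the localization exponent for every $n$.
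\end{abstract}

\tableofcontents

\section{Introduction and summary}

Operators with large charges are dual to classical strings, and their correlators offer sharp tests of AdS/CFT. These tests become much harder beyond two heavy operators, because the worldsheet then has no isometry. For closed strings there has been progress on three-point functions \cite{JW,BT,KK}, and more recently through hexagonalization \cite{BKS}.

The half-BPS Wilson loop is a good setting for this problem. It defines a defect CFT dual to an open string \cite{DK,GRT}, with a topological sector that is solved by localization \cite{GK1,GK2}. Giombi, Komatsu and Offertaler \cite{GKO1} studied this sector in the limit
\begin{equation}\label{limit}
g\equiv\frac{\sqrt\lambda}{4\pi}\to\infty,\qquad \mathcal J\equiv J/g\ \text{ fixed}.
\end{equation}
They computed the correlators of two insertions of charge $J$ and any number of light ones, and matched them to the string of \cite{DK,GS}. Fluctuations about that string were analyzed in \cite{GKO2}, and about the related cusp solution in \cite{CCGI}. All of these works have two heavy operators. It was pointed out in \cite{GKO2} that three would require a new and difficult saddle point. A similar problem, for two heavy bulk operators and a Wilson loop, was raised in \cite{GP}.

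In this paper we treat any number of heavy insertions. To each charge $J_i$ we attach $c_i\in(0,1)$ by $J_i=4g(\K_i-\E_i)$, where $\K_i=\K(c_i^2)$ and $\E_i=\E(c_i^2)$ are the complete elliptic integrals. We find that the unit-normalized correlator is
\begin{equation}\label{main}
C_{J_1\cdots J_n}=\mathcal A\,e^{\mathcal F}\big(1+O(1/g)\big),\qquad
\mathcal F=2\pi g(n-2)+\sum_{i=1}^n\Big[J_i\log\frac{t+r_i}{c_i}-4g\,\frac{r_i}{t}\,\K_i\Big],
\end{equation}
where $r_i^2=t^2-c_i^2$ and
\begin{equation}\label{pref}
\mathcal A=2\,(2g)^{\frac{2-n}{4}}\sqrt{\frac{2\pi}{\mathcal H}}\ \prod_{i=1}^n\sqrt{\frac{t+r_i}{2\pi c_i|r_i|}},\qquad
\mathcal H=\bigg|\frac{4g}{1-t^2}\sum_{i=1}^n\Big(\frac{t}{r_i}\E_i-\frac{r_i}{t}\K_i\Big)\bigg|.
\end{equation}
The number $t>\max_ic_i$ and the signs of the $r_i$ are fixed by a single equation, (\ref{saddleI}) or (\ref{saddleII}) below.

Our main result is the dual string. We show that a convex surface of curvature $-t^2$, in an auxiliary $H^3$ for $t<1$ or AdS$_3$ for $t>1$, determines a solution of the string equations in AdS$_2\times S^3$. When the surface ends on a convex polygon, the string ends on the half-BPS loop and has one heavy insertion at each vertex. The worldsheet is not given by elementary functions, but its action can be evaluated exactly. With the boundary terms proposed in \cite{GKO1}, it gives $\mathcal F$.

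The construction borrows several ingredients. The link between constant curvature surfaces, Codazzi tensors and harmonic maps is classical; see \cite{Lab}. The existence theorems are those of \cite{RS,BS,BDMS}. Exact area forms are familiar from supersymmetric Wilson loops without insertions \cite{DGGM,DGRT}. The closest analog we know is the recent construction of three-legged D3-branes for giant graviton correlators \cite{AHK}. There too, an inner product of the AdS and sphere positions is constant on the solution, and the action is found from the punctures. To our knowledge the passage from polygons to strings, and the formula (\ref{main}), are new.

Some questions remain open. The prefactor $\mathcal A$ is derived from localization only, so it is a prediction for the one-loop string determinant. We exclude two codimension-one walls in the space of charges, $t=\max_i c_i$ and $t=1$. For $n\geq4$ our strings have $n-3$ moduli, as many as there are cross-ratios, and the action is independent of them. We do not prove that every value of the cross-ratios is attained. Finally, as in \cite{GKO1}, the strings are complex, and the evidence that they dominate the path integral is their agreement with localization.

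Section \ref{sec:dcft} defines the observables. Section \ref{sec:loc} derives (\ref{main}) from localization. Section \ref{sec:string} constructs the strings, evaluates their action and checks some limits. The appendices contain elliptic identities and the asymptotic analysis of the worldsheet.

\section{Heavy insertions in the Wilson loop defect CFT}\label{sec:dcft}

\paragraph{Topological operators.} We use the conventions of \cite{GKO1}. The loop is the unit circle, with angle $\varphi$, and it couples to $\Phi_6$. Its planar expectation value is
\begin{equation}\label{vev}
\langle\mathcal W\rangle=\frac{I_1(4\pi g)}{2\pi g}\simeq\frac{e^{4\pi g}}{4\pi^2g\sqrt{2g}}.
\end{equation}
Single brackets denote the loop with insertions, and double brackets the same quantity divided by $\langle\mathcal W\rangle$. The operators
\begin{equation}
\tilde\Phi^J(\varphi)=\big(\epsilon(\varphi)\cdot\Phi\big)^J,\qquad
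\epsilon(\varphi)\cdot\Phi=\cos\varphi\,\Phi_3-\sin\varphi\,\Phi_4+i\Phi_5,
\end{equation}
are chiral primaries of dimension $J$ whose correlators do not depend on the positions.

\paragraph{Two heavy insertions.} Define $c=c(J)\in[0,1)$ by
\begin{equation}\label{Jc}
J=4g\big[\K(c^2)-\E(c^2)\big],\qquad \frac{dJ}{dc^2}=\frac{2g\,\E(c^2)}{1-c^2}.
\end{equation}
It was found in \cite{GKO1} that, to exponential accuracy,
\begin{equation}\label{twopt}
\dbr{\tilde\Phi^J\tilde\Phi^J}\sim(-g^2c^2)^J\,e^{8g\E(c^2)-4\pi g}.
\end{equation}

\paragraph{Many heavy insertions.} We study
\begin{equation}\label{defC}
C_{J_1\cdots J_n}=\frac{\dbr{\tilde\Phi^{J_1}\cdots\tilde\Phi^{J_n}}}{\prod_i i^{J_i}\,\big|\dbr{\tilde\Phi^{J_i}\tilde\Phi^{J_i}}\big|^{1/2}},\qquad n\geq3,
\end{equation}
with every $J_i/g$ fixed and positive. For $n=3$ this is the OPE coefficient of unit-normalized chiral primaries, so it determines their three-point function for all positions and polarizations. We label the charges so that $J_1\leq\dots\leq J_n$; the labels need not follow the order on the loop. We assume that $\sum_iJ_i$ is even and that $J_n/g<\sum_{i<n}J_i/g$ in the limit. The correlator vanishes for odd total charge or for $J_n>\sum_{i<n}J_i$, and in the extremal case it reduces to two-point functions \cite{GK1}.

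\section{Heavy correlators from localization}\label{sec:loc}

\subsection{Orthogonal polynomials and the quasi-momentum}

\paragraph{Integral representation.} The result of \cite{GK1,GK2} is
\begin{equation}
\Big\langle\prod_i\tilde\Phi^{J_i}\Big\rangle=\oint\frac{dx\,(x+x^{-1})}{8\pi^2ig\,x}\,e^{2\pi g(x+1/x)}\prod_iQ_{J_i},
\end{equation}
where the $Q_J$ are the monic orthogonal polynomials of this measure in the variable $X=g(x-x^{-1})$. Put $x=e^{i\theta}$ and $s=\sin\theta$, so that $X=2igs$. Adding the two halves of the circle gives a positive weight on $[-1,1]$,
\begin{equation}
\omega(s)=\frac{\sinh\big(4\pi g\sqrt{1-s^2}\big)}{2\pi^2g}\simeq\frac{e^{-V(s)}}{4\pi^2g},\qquad V(s)=-4\pi g\sqrt{1-s^2}.
\end{equation}
In terms of its orthonormal polynomials $\psi_J$,
\begin{equation}\label{Cint}
C_{J_1\cdots J_n}=\langle\mathcal W\rangle^{\frac n2-1}\int_{-1}^1ds\,\omega(s)\prod_i\psi_{J_i}(s).
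\end{equation}

\paragraph{The resolvent.} Let $r=\sqrt{s^2-c^2}$, with $r\sim s$ at infinity, and define
\begin{equation}\label{phi}
\phi_J(s)=-2\pi g+\int_0^JdJ'\,\log\frac{s+\sqrt{s^2-c(J')^2}}{c(J')},\qquad
G_J(s)=\phi_J'(s)=\int_0^J\frac{dJ'}{\sqrt{s^2-c(J')^2}}.
\end{equation}
Thus $G_J$ is the resolvent of a superposition of arcsine densities, a standard way to represent an equilibrium measure \cite{BR}. We show in Appendix \ref{app:ell} that for $c\leq s<1$
\begin{equation}\label{pdef}
G_J(s)=\frac{2gs}{\sqrt{1-s^2}}\,p_J(s),\qquad p_J(s)=\pi-\frac{2r\sqrt{1-s^2}}{s}\,\Pi(s^2|c^2),
\end{equation}
where $\Pi$ is the complete elliptic integral of the third kind. The function $p_J$ is the quasi-momentum of \cite{GS,GKO1} at $x=e^{i\theta}$. By (\ref{phi}) it decreases strictly, from $p_J(c)=\pi$ to $p_J(1)=0$.

For $0<s<c$, the terms in (\ref{phi}) with $c(J')>s$ are imaginary, and the others add up to $V'(s)/2$ by (\ref{pdef}). Since $\mathrm{Re}\,\phi_J(0)=V(0)/2$, we obtain
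\begin{equation}\label{equil}
2\,\mathrm{Re}\,\phi_J=V\ \text{ on }[-c,c],\qquad 2\,\mathrm{Re}\,\phi_J<V\ \text{ for }c<|s|\leq1.
\end{equation}
These are the equilibrium conditions of the matrix model of \cite{GKO1}. It is convenient to set $p_J(s)=\pi$ for $0<s<c$, so that the first equation in (\ref{pdef}) holds there for $\mathrm{Re}\,G_J$.

\paragraph{Asymptotics.} The potential is convex, and analytic near $[-c,c]$. The one-cut Riemann--Hilbert analysis of \cite{DKMVZ} therefore applies; by (\ref{equil}) the endpoints $s=\pm1$ only give exponentially small corrections. Away from $[-c,c]$ it gives, up to relative errors $O(1/g)$,
\begin{equation}\label{asym}
\psi_J(s)\simeq\sqrt{\frac{2\pi g\,(s+r)}{c\,r}}\;e^{\phi_J(s)},\qquad
\tilde\psi_J(s)\equiv\int_{-1}^1\frac{\omega(s')\psi_J(s')}{s-s'}\,ds'\simeq\frac1{r\,\psi_J(s)}.
\end{equation}
The second formula holds up to either side of the real axis. On the cut, $|\psi_J|$ is bounded by $e^{\mathrm{Re}\,\phi_J}$ times a power of $g$. We write $\phi_i,G_i,p_i$ for these functions at $J=J_i$.

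\subsection{Large $J$ analysis}\label{sec:saddle}

There are two regimes, according to whether $\sum_{i<n}p_i(c_n)$ is greater or less than $\pi$.

\paragraph{Regime I: $\sum_{i<n}p_i(c_n)>\pi$.} The modulus of the integrand in (\ref{Cint}) is governed by $\mathrm{Re}(\sum_i\phi_i-V)$. This is an even function of $s$, and for $s>0$ its derivative is $2gs(1-s^2)^{-1/2}(\sum_ip_i-2\pi)$. It therefore has exactly two maxima, $s=\pm t$, where
\begin{equation}\label{saddleI}
\sum_{i=1}^np_i(t)=2\pi,\qquad c_n<t<1,\qquad\text{all }r_i>0.
\end{equation}
They lie outside all the cuts, where the integrand does not oscillate, so Laplace's method applies.

\paragraph{Regime II: $\sum_{i<n}p_i(c_n)<\pi$.} Now the maximum lies in the oscillatory region of $\psi_{J_n}$. We instead write the integral as $\oint\frac{ds}{2\pi i}\,\tilde\psi_{J_n}\prod_{i<n}\psi_{J_i}$, taken around $[-1,1]$. The exponent becomes $\sum_{i<n}\phi_i-\phi_n$, and the saddle point equation is
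\begin{equation}\label{saddleII}
\sum_{i<n}G_i(t)=G_n(t),\qquad t>c_n,\qquad r_n<0,\quad r_i>0\ \ (i<n).
\end{equation}
To solve it, let $k(J)=\#\{i<n:J_i>J\}-1$. This is non-negative for $J<J_{n-1}$ and equals $-1$ for $J_{n-1}<J<J_n$. Then
\begin{equation}
\sqrt{s^2-c_{n-1}^2}\,\Big(\sum_{i<n}G_i-G_n\Big)=\int_0^{J_n}dJ\,k(J)\sqrt{\frac{s^2-c_{n-1}^2}{s^2-c(J)^2}}
\end{equation}
has positive derivative for $s>c_n$. It is negative at $s=c_n$ and tends to $\sum_{i<n}J_i-J_n>0$. So (\ref{saddleII}) has a unique root, which is simple. It may lie on either side of $1$.

We choose as contour the ellipse through $\pm t$ with foci $\pm c_{n-1}$. The real part of the exponent is $\int dJ\,k(J)\log|s+\sqrt{s^2-c(J)^2}|$ plus a constant. We have
\begin{equation}
\big|s+\sqrt{s^2-c^2}\big|=A+\sqrt{A^2-c^2},\qquad A=\tfrac12\big(|s-c|+|s+c|\big).
\end{equation}
At $s=\pm t$, $A=t$ for all relevant $c$. At any other point of the ellipse, $A$ increases strictly with $c$ and equals $t$ at $c=c_{n-1}$. Hence $A<t$ where $k\geq0$ and $A>t$ where $k<0$, and the exponent is maximal only at $\pm t$.

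If $t<1$, the deformation leaves behind the part $t<|s|<1$ of the original integral. Its integrand decreases with $|s|$, since $\sum_ip_i<2\pi$ there. At $s=t$ it is smaller than the saddle value by $e^{2\phi_n(t)-V(t)}$, which is exponentially small by (\ref{equil}).

\paragraph{The saddle point value.} In Appendix \ref{app:ell} we derive
\begin{align}
\phi_J+\frac{1-s^2}{s}\,G_J&=J\log\frac{s+r}{c}-4g\,\frac rs\,\K(c^2),\label{id1}\\
(1-s^2)\,G_J'-\frac{G_J}{s}&=-4g\Big[\frac sr\,\E(c^2)-\frac rs\,\K(c^2)\Big].\label{id2}
\end{align}
The left sides vanish if $(\phi_J,G_J)$ is replaced by $(V,V')$, and the right sides are odd in $r$. Take the combination of these identities that forms the exponent in either regime. At the saddle, the terms with one derivative cancel. Including $\langle\mathcal W\rangle^{n/2-1}$, the exponent becomes $\mathcal F$ of (\ref{main}), and the modulus of its second derivative becomes $\mathcal H$.

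By (\ref{asym}), the prefactor of $\tilde\psi_J/2\pi$ equals that of $\omega\psi_J$ with $s+r$ replaced by $s-r$. The Gaussian integral thus has the same form in the two regimes. Adding the two saddles, which contribute equally, and using (\ref{vev}), we arrive at (\ref{main}) and (\ref{pref}).

\paragraph{Light insertions.} For fixed $\ell$ one has $Q_\ell\simeq X^\ell$ at strong coupling \cite{GKO1}. Light insertions of total charge $\ell_{\rm tot}$ therefore multiply the correlator by
\begin{equation}\label{light}
(2igt)^{\ell_{\rm tot}},
\end{equation}
provided that the total charge, heavy and light, is even.

\section{Heavy correlators from the classical string}\label{sec:string}

\subsection{A class of string solutions}\label{sec:class}

\paragraph{Coordinates.} The string stays in the AdS$_2$ spanned by the loop. We describe it by $Y\in\mathbb R^{2,1}$ with $Y\cdot Y=Y_1^2+Y_2^2-Y_0^2=-1$. The Poincar\'e radial coordinate is $z=1/Y_0$, and the point $\varphi$ of the loop is the null vector $P(\varphi)=(\cos\varphi,\sin\varphi,1)$. On $S^5$ we set $\Theta_1=\Theta_2=0$ and
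\begin{equation}
(\Theta_3,\Theta_4,\Theta_5)=(iW_1,-iW_2,-W_0),\qquad \Theta_6^2-W\cdot W=1,
\end{equation}
with real $W\in\mathbb R^{2,1}$. The target metric is $dY\cdot dY-dW\cdot dW+d\Theta_6^2$. The vertex operator of \cite{GKO1} for $\tilde\Phi(\varphi)$ is the boundary limit
\begin{equation}\label{vertex}
\mathcal V(\varphi)=2g\lim\frac{\epsilon(\varphi)\cdot\Theta}{z}=2ig\lim Y_0\,P(\varphi)\cdot W.
\end{equation}

In these variables the two-charge string of \cite{DK,GS,GKO1} reads
\begin{equation}\label{two}
\begin{gathered}
Y=(\sinh\rho,\ \cosh\rho\sinh\tau,\ \cosh\rho\cosh\tau),\qquad q\equiv\sqrt{\cosh^2\rho-c^2},\\
W_1=0,\qquad P_\pm\cdot W=\frac{(t\pm r)\,e^{\mp\tau}}{\cosh\rho},\qquad \Theta_6=\frac q{\cosh\rho},
\end{gathered}
\end{equation}
with $P_\pm=(0,\pm1,1)$ and $r^2=t^2-c^2$. The modulus $\phi_0$ of \cite{GKO1} is related to $t$ by $t+r=ice^{-i\phi_0}$, and the angular momentum is $J(c)$.

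We look for a solution with $W\to0$ and $\Theta_6\to1$ on the loop, which near the $i$th insertion approaches the end $\tau\to+\infty$ of (\ref{two}) with $c=c_i$. The solution (\ref{two}) satisfies $Y\cdot W=t$ everywhere, and we will keep this property.

\paragraph{The ansatz.} We use $Y$ to identify the worldsheet $\Sigma$ with the hyperbolic plane. Its metric $\gamma=dY\cdot dY$ is used for all contractions and covariant derivatives, so that $\nabla_a\nabla_bY=\gamma_{ab}Y$. Let $B$ be a positive symmetric tensor with
\begin{equation}\label{codazzi}
\det B=1,\qquad \nabla_aB_{bc}=\nabla_bB_{ac}.
\end{equation}
Then $B^{-1}=\tr B-B$ is divergence free. Put $\kappa=1-t^2$, and suppose that two functions $u>0$ and $w$ obey
\begin{equation}\label{linear}
\nabla\nabla u=\frac wt\,B-\frac\kappa{t^2}\,u\,\gamma,\qquad \nabla w=\frac1t\,B\,\nabla u,\qquad w^2=\frac\kappa{t^2}\,u^2+|\nabla u|^2.
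\end{equation}
We claim that
\begin{equation}\label{ansatz}
W=-tY+v^a\nabla_aY,\qquad \Theta_6=\frac{tw}u,\qquad v=t\,\nabla\log u,
\end{equation}
solves the string equations, with the worldsheet conformal structure given by $B$.

In terms of $v$ and $\Theta_6$, the system (\ref{linear}) is
\begin{equation}\label{first}
t\,\nabla v=\Theta_6B-\kappa\gamma-v\otimes v,\qquad t\,\nabla\Theta_6=(B-\Theta_6)v,\qquad \Theta_6^2=\kappa+|v|^2.
\end{equation}
The last equation is the constraint $\Theta_6^2-W\cdot W=1$. The first gives
\begin{equation}\label{dW}
t\,\nabla W=(\Theta_6B-1)\nabla Y-v\,W.
\end{equation}

\paragraph{Virasoro constraints.} From (\ref{first}) and (\ref{dW}), the induced metric $h$ obeys
\begin{equation}
t^2h=t^2\gamma-(\Theta_6B-1)^2+Bv\otimes Bv-v\otimes v.
\end{equation}
Take an orthonormal frame in which $B=\mathrm{diag}(b,1/b)$. Then $h_{12}=0$, and
\begin{equation}
t^2h_{11}/b=2\Theta_6-(\kappa+v_1^2)/b-b\,(\kappa+v_2^2).
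\end{equation}
The right side is invariant under $1\leftrightarrow2$, $b\to1/b$. Hence
\begin{equation}\label{Lambda}
h=\Lambda B,\qquad t^2\Lambda=2\Theta_6-\kappa\tr B-v\cdot B^{-1}v,
\end{equation}
and the Virasoro constraints hold.

\paragraph{Equations of motion.} The worldsheet Laplacian is $\Delta_B=\nabla\cdot B^{-1}\nabla$. We have immediately $\Delta_BY=(\tr B)\,Y$. Contracting the first equation of (\ref{first}) with $B^{-1}$ gives $\nabla\cdot(B^{-1}v)=t\Lambda$, that is,
\begin{equation}\label{exact}
\Lambda=\Delta_B\log u.
\end{equation}
Now multiply (\ref{dW}) and the second equation of (\ref{first}) by $B^{-1}$ and take the divergence:
\begin{equation}
\begin{aligned}
t\,\Delta_BW&=\nabla\Theta_6\cdot\nabla Y+(2\Theta_6-\tr B)\,Y-t\Lambda W-B^{-1}v\cdot\nabla W,\\
t\,\Delta_B\Theta_6&=\nabla\cdot v-t\Lambda\Theta_6-B^{-1}v\cdot\nabla\Theta_6.
\end{aligned}
\end{equation}
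Substituting (\ref{first}) and (\ref{dW}) once more, and using $B+B^{-1}=\tr B$, we find
\begin{equation}
\Delta_BW=(\tr B-2\Lambda)\,W,\qquad \Delta_B\Theta_6=(\tr B-2\Lambda)\,\Theta_6.
\end{equation}
These are the sigma model equations, which proves the claim. Moreover, (\ref{exact}) says that the Lagrangian is a total derivative.

\subsection{Identifying the dual string: polygons}\label{sec:polygon}

\paragraph{Surfaces of constant curvature.} To solve (\ref{codazzi}) and (\ref{linear}), we introduce the auxiliary space
\begin{equation}
F\cdot F\equiv-F_+F_-+\xi_+\xi_-=-1.
\end{equation}
For $t<1$ we take $\xi_\pm$ to be complex conjugates, which gives $H^3$. For $t>1$ we take them real, which gives AdS$_3$. The coordinates $\zeta_\pm=\xi_\pm/F_+$ describe a Euclidean or Minkowski boundary plane. Its point at infinity is the null vector $L$ with $-L\cdot F=F_+$.

Consider a convex spacelike surface $F:\Sigma\to\{F\cdot F=-1\}$ of constant curvature $-t^2$. Normalize its normal by $N\cdot N=t^2/\kappa$, and define $\gamma$ and $B$ by
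\begin{equation}\label{NB}
\gamma=dN\cdot dN,\qquad t\,dF=dN\circ B.
\end{equation}
The sign of $N$ is chosen so that $B>0$. The Gauss equation for $F$ gives $\det B=1$. Decomposing $\nabla\nabla N$ along $F$ and $N$ gives
\begin{equation}\label{ddN}
\nabla\nabla N=\frac1t\,B\,F-\frac\kappa{t^2}\,\gamma\,N.
\end{equation}
So $\gamma$ has curvature $\kappa/t^2-\det B/t^2=-1$. The condition $d(dF)=0$ is the second equation of (\ref{codazzi}). Finally,
\begin{equation}\label{uw}
u=-L\cdot N,\qquad w=-L\cdot F
\end{equation}
solve (\ref{linear}): the first two equations are (\ref{ddN}) and (\ref{NB}), and the third is $L\cdot L=0$. If $\gamma$ is complete, we take $Y$ to be an isometry from $(\Sigma,\gamma)$ to the hyperbolic plane.

We also need $u>0$. For $x\in\Sigma$, the linear function $-N(x)\cdot F$ has a zero at $x$ with Hessian $B/t>0$. It is therefore non-negative on the convex region bounded by the surface. If $L$ lies on the ideal boundary of this region, it follows that $u\geq0$. If $u(x)=0$, the geodesic ray from $F(x)$ to $L$ would lie in the tangent plane and hence in the surface, which contradicts $B>0$.

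\paragraph{The wedge.} Let $0\leq c<\min(t,1)$, $r>0$, $\nu=r/t$ and $\sigma=\sqrt{t^2-1}$, which is imaginary for $t<1$. Consider
\begin{equation}\label{wedge}
F_\pm=\frac qr\,e^{\pm\nu\tau},\qquad \xi_\pm=\frac{\sinh\rho\pm\sigma}{r}\,e^{\pm\sigma\chi(\rho)},\qquad
\frac{d\chi}{d\rho}=\frac{c^2\cosh\rho}{tq\,(tq+r\cosh\rho)}.
\end{equation}
We check in Appendix \ref{app:ell} that this surface has curvature $-t^2$, and that
\begin{equation}\label{wedgedata}
\gamma=d\rho^2+\cosh^2\rho\,d\tau^2,\qquad B=\mathrm{diag}\Big(\frac{\cosh\rho}q,\frac q{\cosh\rho}\Big),\qquad u=\frac{e^{\nu\tau}\cosh\rho}{\nu}.
\end{equation}
Inserting this in (\ref{ansatz}) gives exactly the two-charge string (\ref{two}).

As $\rho\to\pm\infty$, the surface ends on two rays that meet at $\zeta_\pm=0$. At the corner, the direction of the boundary curve changes by $d\zeta_\pm\to e^{\pm\sigma\beta}d\zeta_\pm$, where (see Appendix \ref{app:ell})
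\begin{equation}\label{turn}
\beta=\chi(\infty)-\chi(-\infty)=\frac{G_J(t)}{2gt}.
\end{equation}
For $t<1$ the surface lies over a convex wedge whose exterior angle is $\sqrt{1-t^2}\,\beta=p_J(t)$. Thus the quasi-momentum is the turning angle. For $t>1$ the two rays differ by the rapidity $\sqrt{t^2-1}\,\beta$.

The corner is the end $\tau\to+\infty$, and the point $L$ is the end $\tau\to-\infty$. Reversing $\tau$, we see that the end at $L$ is the $\tau\to+\infty$ end of (\ref{two}) with $r<0$.

\paragraph{The polygon.} We now want a convex polygon $\Gamma$ with a corner of type $c_i$ for each insertion, all with the same $t$. There are two possibilities.
\begin{enumerate}
\item $\Gamma$ is a bounded Euclidean polygon. Its exterior angles must add up to $2\pi$, so $\sum_ip_i(t)=2\pi$. All corners are finite, so all $r_i>0$.
\item The vertex $n$ is at $L$. Then $\Gamma$ is a Euclidean or spacelike broken line with $n-1$ corners, all turning the same way. From far away it looks like a wedge with $\beta_n=\sum_{i<n}\beta_i$. Hence $G_n(t)=\sum_{i<n}G_i(t)$, and $r_n<0$.
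\end{enumerate}
These are precisely (\ref{saddleI}) and (\ref{saddleII}), including the signs of the $r_i$. By Section \ref{sec:saddle}, such polygons exist for all the charges we consider, in any cyclic order. Up to similarity they have $n-3$ moduli, which are ratios of side lengths. For $n=2$ the second condition holds for every $t$, which explains the modulus $\phi_0$. For $n\geq3$ this modulus is lifted.

For $t<1$, the curve $\Gamma$ has finitely many corners and no cusp. For $t>1$, it is the graph of a piecewise affine, hence quasisymmetric, homeomorphism $\zeta_+\mapsto\zeta_-$. In both cases it is a quasicircle, and we can use the following results.
\begin{enumerate}
\item[(a)] A quasicircle bounds exactly two complete convex surfaces of curvature $-t^2$, one on each side of its convex hull. This is Theorem 4 of \cite{RS} for $H^3$ and Theorem 1.4 of \cite{BS} for AdS$_3$.
\item[(b)] Their principal curvatures are bounded, so $\gamma$ is complete. The isometry $Y$ extends to a homeomorphism from $\Gamma$ to the circle \cite{BS,BDMS}.
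\item[(c)] If isometric images of $\Gamma$ converge to a quasicircle, the images of the surface converge, smoothly on compact sets, to the surface on the same side of the limit curve. This is the compactness property used in \cite{BDMS}; see Proposition 7.10 there for AdS$_3$. In $H^3$ it follows from the uniform curvature bound of their Proposition 3.8, elliptic regularity and the uniqueness in (a).
\end{enumerate}
We take the surface that lies on the same side of each corner as (\ref{wedge}). This is consistent because all corners turn the same way. For $t<1$ it is the surface over the interior of the polygon. In all cases $L$ is on the ideal boundary of the convex region, so $u>0$ and (\ref{ansatz}) is a smooth string solution. By (b), the vertices are mapped to $n$ distinct points $P_i=P(\varphi_i)$ of the loop. For $n=3$ they can be placed anywhere by the choice of $Y$.

Appendix \ref{app:asym} derives the asymptotics of this solution.
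\begin{itemize}
\item Between the insertions,
\begin{equation}\label{edge}
W,\ \nabla W=O(z^{1/2}),\qquad \Theta_6-1,\ B-1=O(z^{3/2}).
\end{equation}
So the string ends on the half-BPS loop.
\item Near $P_i$, use the coordinates $(\rho,\tau)$ of (\ref{two}), rotated so that $P_+=P_i$. As $\tau\to\infty$, the tensors $B$ and $\nabla\log u$ tend to their values in (\ref{wedgedata}), with $c=c_i$ and $\nu=\nu_i\equiv r_i/t$. So the insertion carries the charge $J_i$.
\end{itemize}

\subsection{The $n$-point function}

The prescription of \cite{GKO1}, applied at each insertion, is
\begin{equation}\label{presc}
\dbr{\tilde\Phi^{J_1}\cdots\tilde\Phi^{J_n}}\sim e^{-4\pi g}\,e^{-S}\prod_i\mathcal V(\varphi_i)^{J_i},\qquad S=S_{\rm P}+S_{\rm DGO}+\sum_iS_i.
\end{equation}
The first factor divides by the loop without insertions. The term $S_{\rm P}=2g\int\Lambda\,d\mathrm{vol}_\gamma$ is the Polyakov action. Let $\partial_\perp=\hat n\cdot B^{-1}\nabla$, where $\hat n$ is the outward unit normal to the boundary, and let $dl$ be the length element of $\gamma$. The boundary term of \cite{DGO} is
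\begin{equation}
S_{\rm DGO}=-2g\oint dl\;\partial_\perp\log Y_0.
\end{equation}
The term $S_i$ undoes this Legendre transform for the component that appears in the $i$th vertex operator. With $\bar P_i=P(\varphi_i+\pi)$, the expression of \cite{GKO1} becomes
\begin{equation}
S_i=g\int dl\;\frac{P_i\cdot W}{Y_0}\;\partial_\perp\big(Y_0\,\bar P_i\cdot W\big),
\end{equation}
integrated across the $i$th end. We cut off each end at large $\tau$ and the rest of the boundary at small $z$. We remove the cutoff in $z$ first.

\paragraph{Computing the action.} By (\ref{exact}),
\begin{equation}\label{flux}
S_{\rm P}+S_{\rm DGO}=2g\oint dl\;\partial_\perp\log\frac u{Y_0}.
\end{equation}
Consider first an arc at small $z$, on which $dl\simeq d\varphi/z$. The tangential component of $\nabla\log u=v/t$ is $O(|W|)$. Since $\hat n=Y+O(z)$ and $Y\cdot W=t$, its normal component is $1+O(z|W|)$. The vector $\nabla\log Y_0$ is normal to the arc and has length $1+O(z^2)$. By (\ref{edge}), the arc contributes $O(z^{1/2})$, which vanishes in the limit.

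At the $i$th end, $Y_0=\cosh\rho\cosh\tau$ and $dl\,\partial_\perp\to(d\rho/q)\,\partial_\tau$. The limit can be taken under the integrals, as explained in Appendix \ref{app:asym}. The contribution to (\ref{flux}) is
\begin{equation}
2g\,(\nu_i-1)\int_{-\infty}^\infty\frac{d\rho}q=4g\,(\nu_i-1)\,\K_i.
\end{equation}
From (\ref{two}), $Y_0\,\bar P_i\cdot W$ grows like $e^{2\tau}$ and $(P_i\cdot W)(\bar P_i\cdot W)\to c_i^2/\cosh^2\rho$. Hence
\begin{equation}
S_i=2g\int_{-\infty}^\infty\frac{c_i^2\,d\rho}{q\cosh^2\rho}=4g(\K_i-\E_i)=J_i.
\end{equation}
Adding the terms, we get
\begin{equation}\label{action}
S=4g\sum_{i=1}^n\Big[\frac{r_i}t\,\K_i-\E_i\Big].
\end{equation}
This does not depend on the moduli of the polygon or on the order of the insertions, as expected for a topological correlator.

\paragraph{Vertex operators.} By (\ref{ansatz}), $e^\tau P_i\cdot W$ depends only on $\rho$ and $\nabla\log u$. It therefore converges to its value in (\ref{two}), and (\ref{vertex}) gives
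\begin{equation}
\mathcal V(\varphi_i)=ig\,(t+r_i).
\end{equation}
The string result is thus
\begin{equation}\label{stringresult}
\dbr{\tilde\Phi^{J_1}\cdots\tilde\Phi^{J_n}}\sim e^{-4\pi g}\prod_{i=1}^n\big[ig(t+r_i)\big]^{J_i}\exp\Big[4g\Big(\E_i-\frac{r_i}t\,\K_i\Big)\Big].
\end{equation}
For $n=2$ we have $r_2=-r_1$, so $t$ drops out and we recover (\ref{twopt}). For $n\geq3$, we divide by $\prod_i(igc_i)^{J_i}e^{4g\E_i-2\pi g}$ as in (\ref{defC}). The result is $e^{\mathcal F}$, in exact agreement with localization.

\paragraph{Light insertions and the second saddle.} Approaching any other point of the loop radially, we have $Y=Y_0P+O(z)$. Hence $Y_0\,P\cdot W\to Y\cdot W=t$, and $\mathcal V(\varphi)=2igt$. This reproduces (\ref{light}).

The map $W\to-W$ gives a second solution, with the same action and opposite vertex operators. It corresponds to the saddle at $s=-t$. The sum of the two solutions vanishes for odd total charge. For $n\geq3$ this sum replaces the average over $\phi_0$ in \cite{GKO1}.

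\subsection{Small and large $\mathcal J$}

We end with three checks of (\ref{main}) for $n=3$.

\paragraph{Small $\mathcal J$.} Here $J_i\simeq\pi gc_i^2$ and $G_i(t)\simeq2\pi g(t-|r_i|)$. With $a_i=t-r_i$, both saddle point equations become $a_1+a_2+a_3=2t$. The numbers of contractions $J_{ij}=(J_i+J_j-J_k)/2$ are then $\pi ga_ia_j$. We find $\mathcal F\simeq\frac12\sum_iJ_i\log(J_i/\pi ga_i^2)$ and $\mathcal H\simeq2\pi g\prod_ia_i/|r_i|$, so that
\begin{equation}
\mathcal A\,e^{\mathcal F}\simeq\frac{\prod_i(2\pi J_i)^{1/4}J_i^{J_i/2}}{\prod_{i<j}(2\pi J_{ij})^{1/2}J_{ij}^{J_{ij}}}.
\end{equation}
This is the Stirling approximation of $\sqrt{J_1!J_2!J_3!}/(J_{12}!J_{13}!J_{23}!)$, the result of Wick contractions on the AdS$_2$ string \cite{GRT,GK1}.

\paragraph{The extremal limit.} As $J_3\to J_1+J_2$ we are in regime II, and $t^{-2}$ vanishes like $J_1+J_2-J_3$. Then
\begin{equation}
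\mathcal F\to\log\frac{c_3^{J_3}}{c_1^{J_1}c_2^{J_2}}+4g(\E_3-\E_1-\E_2)+2\pi g.
\end{equation}
This is what one gets from (\ref{twopt}) and $\dbr{\tilde\Phi^{J_1}\tilde\Phi^{J_2}\tilde\Phi^{J_1+J_2}}=\dbr{\tilde\Phi^{J_1+J_2}\tilde\Phi^{J_1+J_2}}$.

\paragraph{Large $\mathcal J$.} Let all $J_i/g$ grow with fixed ratios and $J_3>J_2$, so that $1-c_i^2\propto e^{-J_i/2g}$. The root of (\ref{saddleII}) is $t^2=1+\delta$ with $\log\delta\simeq-(J_1+J_2-J_3)/2g$. Hence $1-c_i^2\ll\delta\ll1$ and $|r_i|\simeq\sqrt\delta$. It follows that $\mathcal F\to2\pi g$ and $\mathcal H\simeq4g\,\delta^{-3/2}$, and
\begin{equation}
\mathcal A\,e^{\mathcal F}\to\frac{e^{2\pi g}}{2^{5/4}\pi g^{3/4}}\simeq\langle\mathcal W\rangle^{1/2}.
\end{equation}
This is the limit expected from the hexagon picture of \cite{KiK}. In both the small and the large $\mathcal J$ limits, the agreement includes the prefactor.

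\appendix

\section{Elliptic identities and the wedge}\label{app:ell}

\paragraph{Identities.} Put $m=c^2$. The standard derivatives of the elliptic integrals give
\begin{equation}
\partial_m\K=\frac{\E-(1-m)\K}{2m(1-m)},\qquad
\partial_m\big[r\,\Pi(s^2|m)\big]=-\frac{\E}{2r(1-m)},\qquad
\partial_m\log\frac{s+r}c=-\frac s{2mr}.
\end{equation}
Both sides of the first equation in (\ref{pdef}) vanish at $m=0$, because $\Pi(s^2|0)=\pi/(2\sqrt{1-s^2})$. Both have $m$-derivative $2g\E/[(1-m)r]$. This proves (\ref{pdef}).

Both sides of (\ref{id1}) equal $-2\pi g$ at $m=0$. We take the $m$-derivative, cancel the logarithms and multiply by $smr/2g$. What remains is
\begin{equation}
\frac{m(1-s^2)}{1-m}\,\E=-s^2(\K-\E)-\frac{r^2}{1-m}\,\E+(r^2+m)\,\K,
\end{equation}
which holds because $r^2=s^2-m$. The $s$-derivative of (\ref{id1}), together with (\ref{Jc}), gives (\ref{id2}).

\paragraph{The wedge.} Let $b=\cosh\rho/q$ and $D=\cosh^2\rho-t^2$. Since $1-\nu^2b^2=c^2D/(tq)^2$, we can write $\chi'=(1-\nu b)\cosh\rho/D$. Then (\ref{wedge}) gives $F\cdot F=(D-q^2)/r^2=-1$ and
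\begin{equation}
d\xi_+d\xi_-=\frac{b^2}{r^2}\Big(\cosh^2\rho-\frac{c^2}{t^2}\Big)d\rho^2,\qquad
-dF_+dF_-=-\frac{b^2\sinh^2\rho}{r^2}\,d\rho^2+\frac{q^2}{t^2}\,d\tau^2.
\end{equation}
The induced metric is $t^{-2}(b^2d\rho^2+q^2d\tau^2)$. It is complete, and it has curvature $-t^2$ because $q'=b\sinh\rho$.

In the last equation of (\ref{linear}), $|\nabla u|$ equals the norm of $dw$ in the induced metric. With $w=F_+$, that equation gives $u=\nu^{-1}e^{\nu\tau}\cosh\rho$. The reflection $\tau\to-\tau$ shows that $B$ is diagonal, and $t\,dw=du\circ B$ then gives $B=\mathrm{diag}(b,1/b)$. This establishes (\ref{wedgedata}).

For $t<1$, the substitution $\sin\vartheta=1/\cosh\rho$ in the second term yields
\begin{equation}
\beta=\int_{-\infty}^\infty\frac{\cosh\rho\,d\rho}D-\nu\int_{-\infty}^\infty\frac{\cosh^2\rho\,d\rho}{qD}=\frac\pi{\sqrt{1-t^2}}-2\nu\,\Pi(t^2|c^2)=\frac{G_J(t)}{2gt}.
\end{equation}
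By (\ref{wedge}) and (\ref{phi}), both $\beta$ and $G_J(t)$ are analytic for all $t>c$. So (\ref{turn}) also holds for $t>1$. For $t<1$, the phase of $\xi_+$ is monotonic in $\rho$ and sweeps out the angle $\pi-p_J(t)$. The surface therefore lies over the convex wedge.

\section{Asymptotics of the worldsheet}\label{app:asym}

Dilations of the $\zeta$-plane are isometries of the auxiliary space that only rescale $L$. They leave $\gamma$, $B$, $\nabla\log u$ and $\Theta_6$ unchanged.

\paragraph{Edges.} Let $\Sigma_0$ be the surface that spans the straight line containing a given edge. It is the case $c=0$ of (\ref{wedge}), so it has $B=1$ and $\Theta_6=1$. The function $y=1/u_0$ is a Poincar\'e radial coordinate on it.

We dilate about interior points of the edge and apply (c). This shows that, near such points, $\Sigma$ is the normal graph over $\Sigma_0$ of a function $f$ which tends to zero, with all its covariant derivatives, as $y\to0$. The linearization of the constant curvature equation about $\Sigma_0$ is $\nabla^2-2$. Hence $f$ obeys a linear elliptic equation $\mathcal Lf=0$ whose coefficients tend to those of $\nabla^2-2$.

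Take a small half-disc centered on the edge. Let $d$ be the hyperbolic distance from the geodesic that bounds it, and put $\Xi=(\cosh d)^{-3/2}$. Then
\begin{equation}
(\nabla^2-2)\,\Xi=\Big(\frac94\tanh^2d-\frac72\Big)\Xi\leq-\frac54\,\Xi.
\end{equation}
The first two derivatives of $\Xi$ are $O(\Xi)$, so $\mathcal L\Xi<0$ if the half-disc is small enough. The maximum principle bounds $|f|$ by a multiple of $\Xi$. On a smaller half-disc this gives $f=O(y^{3/2})$, and Schauder estimates give the same bound for the derivatives of $f$.

Consequently $B-1$, $\Theta_6-1$ and the relative changes in $u$ and $\gamma$ are all $O(y^{3/2})$. Integrating the error in $\gamma$, the distance from a fixed point is $\log(1/y)+O(1)$. So $z$, $y$ and $1/u$ are comparable.

We now write (\ref{dW}) as
\begin{equation}
t\,d(uW)=u\,(\Theta_6B-1)\,dY.
\end{equation}
Along a line normal to the boundary, $dY=O(dy/y^2)$, so the right side is $O(y^{-3/2}dy)$. Thus $uW=O(y^{-1/2})$ and $W=O(z^{1/2})$. The bound on $\nabla W$ follows from (\ref{dW}). This proves (\ref{edge}).

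\paragraph{Vertices.} Dilate $\Gamma$ about the $i$th vertex, or contract it if that vertex is at $L$. The limit is a wedge with turning parameter $\beta_i$. By (c) and (a), the surface converges smoothly to (\ref{wedge}) with $c=c_i$.

The line $\rho=0$ of the wedge is a geodesic of $\gamma$. The corresponding curve on $\Sigma$ therefore has geodesic curvature tending to zero, and it is asymptotic to the diameter of the hyperbolic plane that ends at $P_i$. In the coordinates $(\rho,\tau)$ based on this diameter, $B$ and $\nabla\log u$ converge to (\ref{wedgedata}) as $\tau\to\infty$, uniformly for bounded $\rho$. The sign of $\nu_i$ is positive at a finite vertex and negative at $L$.

It remains to control large $|\rho|$ on the cut. The rescaled polygons converge to a fixed wedge, so by (c) the edge estimates hold for them with uniform constants. Boost the cut to $\tau=0$. In that frame $W$ and $\nabla W$ are $O(e^{-|\rho|/2})$ and $B-1$ is $O(e^{-3|\rho|/2})$, uniformly in the original position of the cut. The integrands of (\ref{flux}) and of $S_i$ are then bounded by a constant times $e^{-|\rho|/2}$. Dominated convergence justifies taking $\tau\to\infty$ under the integrals.

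\end{document}
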